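# The mean-field limit of the Flandoli–Priola–Zanco neuron model with degenerate noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli, Priola and Zanco proved a mean-field limit for integrate-and-fire neurons with discontinuous coefficients. They assumed uniformly elliptic noise and left open the case where the noise is switched off during the refractory period. We prove that noise on an arbitrarily small part of the charging phase suffices. The limit equation is well posed, and the network converges to it at the optimal rate $N^{-1/2}$, with Gaussian tails and constants independent of the ellipticity. Two examples show that the limit fails if there is no noise at all, or if the initial density is only assumed to lie in every $L^p$, $p<\infty$.

## 1. Model and results

### 1.1 The model

Let $\mathbb T=\mathbb R/2\mathbb Z$, and identify functions on $\mathbb T$ with periodic functions on $\mathbb R$. The interval $(0,1)$ is the *charging* phase and $(1,2)$ is the *refractory* phase. Fix $T>0$, $\delta\in(0,1)$ and $K\ge1$, and set
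$$A=[1,1+\delta]+2\mathbb Z,\qquad \Gamma=\partial A .$$
Let $\lambda:[0,1]\to[-K,K]$ be $K$-Lipschitz. A neuron with input $I$ has the periodic drift
$$b(v,I)=\begin{cases}\lambda(v)+I,&0<v<1,\\ 1,&1<v<2,\\ (\lambda(v)+I)^+,&v\in\{0,1\}.\end{cases}$$
Positions lie in a Borel subset $\mathcal X$ of a Euclidean space, and $\theta:\mathcal X^2\to[-K,K]$ is Borel. The network is
$$dV^i_t=b(V^i_t,I^i_t)\,dt+\sigma(V^i_t)\,dB^i_t,\qquad I^i_t=\frac1N\sum_{j=1}^N\theta(\xi^i,\xi^j)\,\alpha^j_t. \tag{1}$$
Here $\alpha^j$ is progressively measurable, takes values in $[0,1]$, and equals $1_A(V^j_t)$ whenever $V^j_t\notin\Gamma$. The Brownian motions $B^i$ are independent. The pairs $(\xi^i,V^i_0)\in\mathcal X\times[0,2)$ are i.i.d. with law $\mu_0=\nu(dx)\rho^x_0(v)\,dv$, and independent of the Brownian motions.

The McKean–Vlasov equation is
$$d\bar V_t=b(\bar V_t,I_t(\xi))\,dt+\sigma(\bar V_t)\,dB_t,\qquad I_t(x)=\int\theta(x,y)1_A(w)\,\mu_t(dy,dw), \tag{2}$$
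where $\mu_t$ is the law of $(\xi,\bar V_t\bmod 2)$. With $a=\sigma^2/2$, the Fokker–Planck equation is
$$\partial_t\mu=\partial_v^2(a\mu)-\partial_v\big(b(v,I_t(x))\,\mu\big). \tag{3}$$
A weak solution of (3) is a weakly continuous curve of probability measures that starts at $\mu_0$ and satisfies (3) against every $\phi$ with $\phi,\partial_v\phi,\partial_v^2\phi\in C_b(\mathcal X\times\mathbb T)$. We write $S^N_t=\frac1N\sum_i\delta_{(\xi^i,V^i_t\bmod 2)}$.

The model of [FPZ] has $\lambda(v)=-\hat\lambda v$, $\alpha^j=1_A(V^j)$, and no positive part in the drift at $v=0,1$. The positive part lets a noiseless neuron rest at $0$ when it is pushed there from both sides. By Lemma 3, every solution in the convention of [FPZ] is also a solution in ours.

### 1.2 Earlier results

The main theorem of Flandoli, Priola and Zanco [FPZ] assumes that $\sigma\in C^1$, that $\sigma\ge\sqrt{2\epsilon}>0$ with equality on $[1,2]$, that $\theta$ is uniformly continuous, and that $\rho_0^x=\rho_0\in L^2$. It states that (3) is well posed and that $S^N\to\mu$ in probability, with no rate. Their introduction singles out the case $\epsilon=0$ as a problem for future work.

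For nondegenerate noise, much more is now known about bounded measurable interactions. Lacker proved propagation of chaos in total variation [L1], and then the sharp entropy rate $(k/N)^2$ for $k$ particles [L2]. Grass, Guillin and Poquet [GGP] extended that rate to nonconstant diffusion coefficients. Hao, Röckner and Zhang [HRZ] proved the pathwise rate $N^{-1/2}$ under uniform ellipticity. We therefore claim no novelty for the rate at a fixed $\epsilon>0$. These methods need noise wherever the interaction acts.

The closest results that allow some degeneracy do not cover (1).

* Leobacher, Reisinger and Stockinger [LRS] treat one-dimensional discontinuous drifts. They require $\sigma\neq0$ at the discontinuity and Wasserstein-Lipschitz dependence on the law. Both conditions fail here.
* Hambly, Petronilia, Reisinger and Søjmark [HPRS], extending Inglis and Talay [IT], obtain a mean-field limit for a different model, with a noiseless refractory state and common noise. They assume that $\sigma$ is bounded below in the whole subthreshold region and that spikes are transmitted through a $W^{1,1}$ kernel.
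* Jabin and Wang [JW] and Carrillo, Choi, Hauray and Salem [CCHS] treat discontinuous interactions in kinetic models without noise. They need a regular, respectively bounded, limit density. When $\epsilon=0$, solutions of (3) can develop atoms at $v=0$.

To my knowledge, neither the uniqueness for (3) nor the mean-field limit was known for $\epsilon=0$, and no estimate uniform in $\epsilon$ was available.

### 1.3 New results

Let $\sigma\ge0$ be periodic. Our main hypothesis is the following.

**(D)** $a\in C^{1,1}$ with $a\le K$ and $|a''|\le K$; $\ \max_{[0,1]}a\ge1/K$; and $\rho^x_0\le K$ for all $x$.

Thus $\sigma$ may vanish on the refractory phase, at both discontinuities of the drift, and on most of the charging phase. If $a$ satisfies (D), then all the coefficients $a+\epsilon$, $0\le\epsilon\le1$, satisfy it with one constant. Taylor's formula and $a\geq 0$ give $|a'|\le\sqrt{2Ka}$, so $\sigma$ is Lipschitz.

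The proof also covers the following case, which contains the hypotheses of [FPZ].

**(E)** $\sigma$ is $K$-Lipschitz, $1/K\le\sigma\le K$, and $\|\rho^x_0\|_{L^2}\le K$ for all $x$.

**Theorem 1.** *Assume* (D) *or* (E). *There is $C=C(K,T,\delta)$ such that the following hold.*

1. *Equation (2) has a strong solution, unique pathwise and in law. Its marginals $\mu_t$ form the unique weak solution of (3). The network (1) has a weak solution for every $N$.*

2. *Take any weak solution of (1). Let $\bar V^i$ solve (2) with data $(\xi^i,V_0^i,B^i)$, and put*
$$\mathcal E^N_t=\frac1N\sum_{i=1}^N\Big(1\wedge|V^i_t-\bar V^i_t|+|1_A(V^i_t)-1_A(\bar V^i_t)|\Big).$$
*Then, for all $N\geq1$ and $r\ge1$,*
$$\mathbb P\Big(\sup_{t\le T}\mathcal E^N_t>\frac{Cr}{\sqrt N}\Big)\le Ce^{-r^2}. \tag{4}$$
*For each $t$, the same tail bound holds for $|\langle S^N_t-\mu_t,\phi\rangle|$ whenever $\phi$ is Borel, $|\phi|\le1$, and $\phi$ is either 1-Lipschitz in $v$ or of the form $\psi(x)1_A(v)$.*

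3. *If $\nu$ has a finite first moment, then $\mathbb E\sup_{t\le T}\mathcal W_1(S^N_t,\mu_t)\le\omega(N)\to0$, where $\omega$ depends only on $K,T,\delta,\nu$.*

4. *If moreover $\sigma_n\to\sigma$ uniformly and all satisfy* (D) *with the same $K$, then the corresponding solutions satisfy $\sup_{t\le T}\mathcal W_1(\mu^n_t,\mu_t)\to0$. In particular, the limits $N\to\infty$ and $\epsilon\to0$ can be taken jointly in any manner.*

**Theorem 2.** *Let $\lambda(v)=-v$ and $\delta=1/2$. There are examples with $\theta\ge0$ and $\sigma=0$ on $[1,2]$ of each of the following kinds.*

1. *Hypothesis* (D) *holds, and the orders $N^{-1/2}$ and $r^2$ in (4) are attained.*
2. *Hypothesis* (D) *holds, except that $\rho_0$ only belongs to $\bigcap_{p<\infty}L^p$. Equation (3) has infinitely many solutions, and $S^N_T$ has no deterministic limit in probability.*
3. *Hypothesis* (D) *holds, except that $\sigma\equiv0$. Again $S^N_T$ has no deterministic limit in probability.*

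So the theorem of [FPZ], with its $L^2$ data, is false at $\epsilon=0$. For $\epsilon=0$ and $a\in C^{1,1}$, the mean-field limit holds for all bounded interactions and bounded initial densities exactly when $\sigma\not\equiv0$. We do not claim uniqueness for the finite network; (4) holds for all its solutions.

**Outline.** The response of a neuron to a change of input is governed by $\int_0^1\rho q\,dv$, where $\rho$ is its density and $q$ is the derivative of a solution of the backward equation. Either factor can become singular as the noise degenerates. We show that $\rho$ stays bounded to the right of the noisy region and $q$ stays bounded to its left, so the integral stays bounded (Sections 3 and 4). We then trap each neuron between two auxiliary neurons (Section 5). The coupling in (4) is the classical synchronous one [Sz], and the use of local times to compare one-dimensional equations goes back to Le Gall [LG].

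## 2. One neuron with a prescribed input

In this section $\sigma\geq 0$ is periodic and Lipschitz, and inputs are bounded and progressively measurable. A *solution with input $I$* solves $dV=b(V,I)dt+\sigma(V)dB$. Let $F(v,I)$ be the closed interval with endpoints $b(v-,I)$ and $b(v+,I)$, as in Filippov's theory of discontinuous equations.

**Lemma 3.** *Let $dV=\beta\,dt+\sigma(V)dB$ with $\beta$ bounded, and let $z\in\mathbb R$. If $\sigma(z)>0$, then $\{t:V_t=z\}$ is Lebesgue-null. If $\sigma(z)=0$, then $V$ has no local time at $z$ and $\beta=0$ a.e. on $\{V=z\}$. Consequently, $V$ is a solution with input $I$ if and only if $\beta_t\in F(V_t,I_t)$ a.e.*

*Proof.* We use the local times $L^y$ of [RY, Chapter VI]. The first claim follows from the occupation formula. If $\sigma(z)=0$, the same formula gives
$$\int \frac{L^y_T}{|y-z|}\,dy=\int_0^T1_{\{V\ne z\}}\frac{\sigma(V)^2}{|V-z|}\,dt<\infty .$$
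Hence $L^z=L^{z-}=0$. Since $L_t^z-L_t^{z-}=2\int_0^t1_{\{V=z\}}\beta\,ds$, the second claim follows.

For the last claim, the two conditions agree off the integers. At an integer $z$ we may assume $\beta=0$, and then both say $\lambda(z)+I\le0$. ∎

We will use the following elementary fact. If uniformly bounded functions $\beta^n$ satisfy $\int_0^t\beta^n\to\int_0^t\beta$ for all $t$, then
$$\liminf_n\beta^n_t\le\beta_t\le\limsup_n\beta^n_t\quad\text{for a.e. }t. \tag{5}$$

**Extremal solutions.** The drifts
$$b_n(v,I)=\sup_w\{\max F(w,I)-n|v-w|\}$$
are Lipschitz in $v$ and decrease with $n$. By the comparison theorem for Lipschitz equations [RY, Chapter IX], their solutions decrease with $n$ and dominate every solution with input $I$ and the same $(V_0,B)$. The stochastic integrals converge by dominated convergence. If $v_n\to v$, all limit points of $b_n(v_n,I)$ lie in $F(v,I)$.

By (5) and Lemma 3, the limit $V[I]$ is therefore a solution, and it is the maximal one. As a limit of solutions of Lipschitz equations, it is a measurable nonanticipating function of $(V_0,I,B)$. A minimal solution is constructed in the same way.

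**Lemma 4 (limits).** *Let $\sigma_n\to\sigma$ uniformly, with each $\sigma_n$ periodic and Lipschitz. For each $\sigma_n$, consider either*

* *(a) two solutions with fixed deterministic inputs, sharing the Brownian motion and an initial value of fixed law; or*
* *(b) a solution of (1) with $\alpha^j=1_{A\setminus\Gamma}(V^j)$, for fixed $N$.*

*A subsequence converges in law to a system of the same kind for $\sigma$.*

*Proof.* The coefficients are bounded. Hence the joint laws of the voltages, Brownian motions and integrated drifts are tight. In case (b) we also include the positions and the weights $\theta(\xi^i,\xi^j)$, whose joint law is fixed. Take a Skorokhod representation of a convergent subsequence. By stability of stochastic integrals [KP], each limit voltage satisfies $dV=\beta\,dt+\sigma(V)dB$.

If the inputs converge a.e., then (5) and Lemma 3 finish the proof. This settles (a).

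For (b), it suffices to show that $1_{A\setminus\Gamma}(V^n)\to1_{A\setminus\Gamma}(V)$ in $L^1(dt\,d\mathbb P)$ for each neuron. Convergence is pointwise on $\{V\notin\Gamma\}$. So it suffices to show, for each $z\in\Gamma$ and $U_\eta=(A\setminus\Gamma)\cap(z-\eta,z+\eta)$, that
$$\lim_{\eta\to0}\limsup_n\mathbb E\int_0^T1_{U_\eta}(V^n_t)\,dt=0 .$$
If $\sigma(z)>0$, this follows from the occupation formula.

Suppose $\sigma(z)=0$. Choose a smooth $\psi$ with $0\le\psi'\le1$ and $\psi''\ge-2/\eta$, such that $\psi'$ is supported in the refractory part of $(z-2\eta,z+2\eta)$ and equals 1 on a given compact subset of $U_\eta$. The drift is 1 on the support of $\psi'$, so Itô's formula gives
$$\mathbb E\int_0^T\psi'(V^n_t)\,dt\le4\eta+\frac{T}{\eta}\sup_{|v-z|\le2\eta}\sigma_n(v)^2 .$$
Exhaust $U_\eta$ by compact sets and let $n\to\infty$. The right side becomes $O(\eta)$. ∎

For $\sigma_n=(\sigma^2+2/n)^{1/2}$, the systems in (b) exist by Girsanov's theorem. Hence (1) always has a weak solution.

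**Lemma 5 (strict comparison).** *Let $V,W$ be solutions with inputs $I,J$, driven by the same Brownian motion, with $V_0=W_0\in[0,2)\setminus\{1\}$. Almost surely, the following holds for every $\tau\le T$: if $I<J$ a.e. on $[0,\tau]$, then $V\le W$ on $[0,\tau]$.*

*Proof.* Let $M\ge1$ bound both drifts. For an integer $z$ with $\sigma(z)=0$, let $f_z$ be continuous and piecewise linear with a single kink at $z$, with slope 1 on the charging side and slope $M$ on the refractory side. Then $f_z'\sigma$ is Lipschitz.

Let $f$ be the identity or one of the $f_z$, and put $\Delta=f(W)-f(V)$. By Lemma 3 no local time appears, so $d\Delta=k\,dt+s\Delta\,dB$ with $k$ and $s$ bounded. Let $R$ be the stochastic exponential of $\int s\,dB$. Then
$$Z=\Delta/R\ \text{ is absolutely continuous, with }\ Z'=k/R. \tag{6}$$
There are countably many choices of $f$, so we may now argue path by path. We record three bounds, valid for a.e. $t$ with $I_t<J_t$.

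*(i) Near a noninteger point.* With $f$ the identity, $k\ge-K|\Delta|$.

*(ii) Near an integer $z$ with $\sigma(z)>0$.* Take $f$ to be the identity, and let $U$ be a small interval around $z$ on which $\sigma\ge\sigma(z)/2$. While $V,W\in U$, we have $k\ge-(K+2M\Lambda)|\Delta|$, where
$$\Lambda=|W-V|^{-1}\,1\{V,W\in U,\ z\text{ lies strictly between them}\}.$$
This coefficient is integrable. Indeed, put $X^u=(1-u)V+uW$. By Fatou's lemma and the occupation and Tanaka formulas,
$$\mathbb E\int_0^T\Lambda\,dt\le\liminf_{\eta\to0}\frac{2}{\eta\,\sigma(z)^2}\int_0^1\mathbb E\int_0^T1_{\{|X^u-z|<\eta\}}\,d\langle X^u\rangle\,du<\infty .$$

*(iii) Near an integer $z$ with $\sigma(z)=0$.* Take $f=f_z$. Suppose that $z$ is even and $W<V$, or that $z$ is odd and $V<W$. We claim that $k\ge-K|\Delta|$. If $W$ is strictly on the refractory side, the drift of $f(W)$ is $M$, so $k\ge0$. Otherwise $V$ is strictly on the charging side, and $f(V)$ has drift $\lambda(V)+I$. By Lemma 3, the drift of $f(W)$ is then at least $\lambda(W)+J$. This proves the claim.

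Now suppose that $t_0=\inf\{t:V_t>W_t\}<\tau$, and put $w=V_{t_0}=W_{t_0}$. Unless $w$ is an odd integer with $\sigma(w)=0$, the bounds above, (6) and Gronwall's lemma give $Z^-=0$ just after $t_0$. This is a contradiction.

In the remaining case, let $t_1\in(0,t_0]$ be the first time at which $V=W=w$. On a short interval $[t_2,t_1]$ we have $Z\ge0$ and, by (iii), $Z'\ge-KZ$. Since $Z_{t_1}=0$, it follows that $Z=0$ on this interval. So $V=W\neq w$ on $[t_2,t_1)$.

The two processes cannot be on the charging side, where $k=J-I>0$. Hence $V>w$ on $[t_2,t_1)$, and $V$ has drift 1 there. Since $|\sigma(V)|\le C|V-w|$, the argument for (6) applies to $V-w$. It shows that $V-w$, divided by a positive continuous process, increases on $[t_2,t_1]$. This contradicts $V_{t_1}=w$. ∎

## 3. A density bound independent of the ellipticity

We use the following classical facts [LSU, Ar, Kr]. Let $a>0$ be Lipschitz and $\mathsf b(t,v)$ bounded and Borel, both periodic in $v$.

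**(P1)** For $\rho_0\in L^2(\mathbb T)$, the equation
$$\partial_t\rho=(a\rho)''-(\mathsf b\rho)' \tag{7}$$
has a unique solution in $C_tL^2\cap L^2_tH^1$. It preserves positivity and mass, is continuous for $t>0$, and is bounded if $\rho_0$ is. The weak comparison principle holds on intervals. Moreover $\|\rho_t\|_2\le C\|\rho_0\|_2$ and $\|\rho_t\|_\infty\le Ct^{-1/2}\|\rho_0\|_1$, with constants that depend on $\min a$.

**(P2)** If $\phi$ is smooth and $\phi'$ is periodic, the problem $\partial_su+au''+\mathsf bu'=0$, $u(t,\cdot)=\phi$, has a solution with $u-\phi$ periodic and in $W^{1,2}_p$ for all $p<\infty$. Itô's formula applies to $u$. By duality, (7) describes the density of the associated diffusion.

The next proposition is the main analytic step. It requires no regularity in time.

**Proposition 6.** *Let $a>0$ be periodic, with $a\le K$ and $|a''|\le K$. Suppose that $a\ge\kappa>0$ on an interval $[c-2\kappa,c+2\kappa]\subset[0,1]$, and let $1<z\le2-2\kappa$. Let $\mathsf b=\mathsf b_0+ja'$ with $j\in\{0,1\}$, where $|\mathsf b_0|\le K$, $\mathsf b_0=1$ on $(1,2)$, and $\mathsf b_0(t,\cdot)$ is $K$-Lipschitz on $(0,1)$.*

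*Let $\rho$ solve (7), where $\rho_0$ is a bounded probability density on $\mathbb T$ with $\rho_0\le K$ on $(0,z+2\kappa)$. Then*
$$\rho\le C(K,\kappa,T)\quad\text{on }(0,T]\times[c,z].$$

*Proof.* Constants in this proof depend only on $K,\kappa,T$. Let $L\ge1$ bound $|\mathsf b|$ and the Lipschitz constants of $a$, of $p=\sqrt a$, and of $\mathsf b(t,\cdot)$ on $(0,1)$.

**Step 1: a local estimate.** For $v_0\in[\kappa,z+\kappa]$ put $r=c_0a(v_0)$. The constant $c_0\le1$ is chosen so that $r\le\kappa$ and $a/a(v_0)\in[\frac12,2]$ on $[v_0-r,v_0+r]$. We claim that
$$\rho(t,v_0)\le C+\frac Cr\sup_{s\le T}\int_{v_0-r}^{v_0+r}\rho(s,v)\,dv. \tag{8}$$
Change variables to
$$X=\frac{p(v_0)}r\int_{v_0}^v\frac1p,\qquad S=\frac{a(v_0)}{r^2}\,t,\qquad\tilde\rho=\frac{p\,\rho}{p(v_0)}.$$
On $|X|\le\frac12$ we get $\partial_S\tilde\rho=\tilde\rho''-(\beta\tilde\rho)'$, where $\beta=r(\mathsf b-a'/2)/(p\,p(v_0))$ is bounded by a constant.

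Take a smooth cutoff $0\le\chi\le1$ supported in $(-\frac12,\frac12)$ with $\chi(0)=1$, and put $w=\chi^4\tilde\rho$. Then
$$\partial_Sw-w''+w=f_0+f_1',\qquad|f_0|+|f_1|\le C\chi^2\tilde\rho=C\sqrt{w\tilde\rho}.$$
Let $m=\sup_S\int_{|X|<1/2}\tilde\rho\,dX$, so that $\|f_i(S)\|_2\le C(m\|w\|_\infty)^{1/2}$. The heat kernel and its derivative have $L^2$ norms $CS^{-1/4}$ and $CS^{-3/4}$, both integrable against $e^{-S}dS$. Duhamel's formula therefore gives
$$\|w\|_\infty\le2K+C(m\|w\|_\infty)^{1/2}.$$
Hence $\|w\|_\infty\le C(1+m)$, which is (8).

Since $\rho$ has mass one, (8) implies
$$\rho(t,v_0)\le C/a(v_0)\qquad(\kappa\le v_0\le z+\kappa). \tag{9}$$
In particular, $\rho\le C$ on $[c-\kappa,c+\kappa]$.

**Step 2: the bound $\rho(t,1)\le C$.** Put $\varepsilon=a(1)$. By (9) we may assume that $\varepsilon$ is smaller than any fixed constant. By (8) it suffices to show that the mass within distance $\varepsilon$ of 1 is $O(\varepsilon)$.

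In this step we translate $v$ by 1, so that the charging phase is $(-1,0)$ and the refractory phase is $(0,1)$. We regard $\rho$ as a periodic function on $\mathbb R$. Let $\tilde{\mathsf b}(t,\cdot)$ agree with $\mathsf b(t,\cdot)$ on $(-1,0)$ and be extended continuously by constants.

Put $\ell_0=16(2L+1)\varepsilon<1$. For $(y,\ell)\in Q=[c-1,1]\times[\ell_0,1]$, define
$$\Psi=\frac{1}{1+(v-y)^2/\ell^2},\qquad h(v)=e^{-v^+/(4\varepsilon)},\qquad G(t,y,\ell)=\int_{\mathbb R}h\,\Psi\,\rho\,dv .$$
We will show that $G$ is a subsolution of a parabolic equation in the two variables $(y,\ell)$.

*An inequality for the kernel.* Direct differentiation gives
$$|\Psi_v|\le\Psi/\ell,\qquad|(v-y)\Psi_v|\le2\Psi,\qquad(v-y)^2|\Psi_{vv}|\le6\Psi,\qquad\Psi_\ell\ge0,$$
and
$$\Psi_{vv}=\Psi_{yy},\qquad(v-y)\Psi_{vv}=\ell\Psi_{y\ell}+\Psi_y,\qquad(v-y)^2\Psi_{vv}=\ell^2\Psi_{\ell\ell}+2\ell\Psi_\ell .$$
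Since $|a''|\le K$ and $p'^2\le K/2$, we also have
$$\big|a(v)-\big(p(y)+p'(y)(v-y)\big)^2\big|\le K(v-y)^2 .$$
Together these give
$$a(v)\Psi_{vv}+\tilde{\mathsf b}(t,v)\Psi_v\le\mathcal M\Psi+C\Psi, \tag{10}$$
where, with all coefficients evaluated at $y$,
$$\mathcal M=p^2\partial_y^2+2pp'\ell\,\partial_y\partial_\ell+p'^2\ell^2\partial_\ell^2+(2pp'-\tilde{\mathsf b})\,\partial_y+2p'^2\ell\,\partial_\ell .$$
The second-order part of $\mathcal M$ is nonnegative definite.

*The error terms.* Let $\mathcal L=a\partial_v^2+\mathsf b\partial_v$. For $v\ne0$,
$$\mathcal L(h\Psi)=h\,(a\Psi_{vv}+\tilde{\mathsf b}\Psi_v)+\mathcal R,\qquad\mathcal R=h(\mathsf b-\tilde{\mathsf b})\Psi_v+2ah'\Psi_v+\Psi\,\mathcal Lh .$$
We estimate $\mathcal R$ in four regions.

* On $(-1,0)$, $\mathcal R=0$.
* On $(0,\sqrt\varepsilon/(4L))$ we have $a\le2\varepsilon$ and $\mathsf b\ge1-|a'|\ge3/4$. Thus $\mathcal Lh\le-h/(16\varepsilon)$ and $|2ah'|\le h$. Hence
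$$\mathcal R\le h\Psi\Big(\frac{2L+1}{\ell}-\frac1{16\varepsilon}\Big)\le0 .$$
* For $v\ge\sqrt\varepsilon/(4L)$, $|\mathcal R|\le C\varepsilon^{-2}h$. Its integral against $\rho$ is at most $C\varepsilon^{-2}e^{-1/(16L\sqrt\varepsilon)}\le C\ell$.
* For $v\le-1$ we have $|v-y|\ge2\kappa$ and $|\mathcal R|\le C\ell^2|v-y|^{-3}$. Its integral against $\rho$ is at most $C\ell$.

The kink of $h$ at 0 contributes $-\frac14\Psi|_{v=0}\,\rho(t,0)\le0$ to $\partial_tG$. The map $t\mapsto G(t,\cdot)$ is the integral of a bounded $C(Q)$-valued function. So for a.e. $t$, simultaneously on all of $Q$,
$$\partial_tG\le\mathcal MG+CG+C\ell. \tag{11}$$

*Boundary values.* We claim that $G\le C\ell$ if $t=0$, $y=c-1$, $y=1$ or $\ell=1$. The case $\ell=1$ follows from the mass bound. In the other cases, the region $|v-y|\ge\kappa$ contributes $O(\ell^2)$, and the region $v\ge\kappa$ contributes $O(e^{-\kappa/(4\varepsilon)})=O(\ell)$. The remaining region is empty if $y=1$. On it $\rho\le C$ if $t=0$ or $y=c-1$, and $\int\Psi\,dv=\pi\ell$. This proves the claim.

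*The maximum principle.* Let $\varphi(\ell)=\ell+2\ell_0^2/\ell$. Then $\mathcal M\varphi=2p'^2\ell\le K\varphi$ and $\varphi'(\ell_0)<0$. For a large constant $C'$, the function $\Phi=C'e^{C't}\varphi$ is a supersolution of (11) and dominates $G$ in the four cases above.

At $\ell=\ell_0$ we have $\partial_\ell(G-\Phi)>0$. So a positive maximum of $G-\Phi$ over $Q$ is attained in the interior, where $\mathcal M(G-\Phi)\le0$. The Lipschitz function $n(t)=\max_Q(G-\Phi)$ therefore satisfies $n'\le Cn$ a.e. on $\{n>0\}$. Since $n(0)\le0$, we conclude that $G\le\Phi$.

In particular $G(t,0,\ell_0)\le C\varepsilon$. For these values of $y$ and $\ell$ we have $h\Psi\ge1/3$ on $[-\varepsilon,\varepsilon]$. This gives the required mass bound.

**Step 3: the rest of the interval.** Return to the original coordinate. On $(c,1)$ and on $(1,2)$, the zeroth-order coefficient $a''-\mathsf b'$ of (7) is bounded. So $Ce^{Ct}$ is a supersolution on each of these intervals. With Steps 1 and 2, this bounds $\rho$ on $[c,1]$.

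Put $z'=z+\kappa$. On $(1,z')$, equation (7) has the stationary solution
$$\Pi(v)=\frac1{a(v)}\exp\Big(-\int_v^{z'}\frac{\mathsf b}{a}\Big),\qquad\Pi(z')=\frac1{a(z')}.$$
By (9), Step 2 and comparison, $\rho\le Ce^{Ct}+C\Pi$ on $[1,z']$.

It remains to bound $\Pi$ on $[1,z]$. We have $\Pi(v)=s^{-2}\exp(-\int_v^{z'}1/a)$, where $s=p(v)$ if $j=0$ and $s=p(z')$ if $j=1$. Since $p$ is $L$-Lipschitz and bounded, for $v\le z$,
$$\int_v^{z'}\frac1a\ge\int_0^\kappa\frac{du}{(s+Lu)^2}=\frac{\kappa}{s(s+L\kappa)}\ge\frac1{Cs}.$$
Hence $\Pi(v)\le s^{-2}e^{-1/(Cs)}\le C$. ∎

## 4. Lipschitz response and the limit equation

From now on assume (D) or (E). All inputs are bounded by a fixed multiple of $K$, and constants depend only on $K,T,\delta$. Put
$$\|f\|_t=\int_0^t|f_s|\,s^{-1/2}\,ds .$$
The weight $s^{-1/2}$ is needed only under (E).

**Proposition 7.** *Let $V_0$ have density $\rho_0^x$ for some $x$. For every deterministic input, the solution is pathwise unique. If $V=V[I]$ and $W=V[J]$ with $I,J$ deterministic, then for $t\le T$ and $\eta>0$,*
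$$\mathbb P\big(\operatorname{dist}(V_t,\Gamma)\le\eta\big)\le C\sqrt\eta, \tag{12}$$
$$\mathbb E|V_t-W_t|+\mathbb P\big(\Gamma\cap[V_t\wedge W_t,V_t\vee W_t]\ne\emptyset\big)\le C\|I-J\|_t. \tag{13}$$

*Proof.* Under (D), $a$ is Lipschitz and $\max_{[0,1]}a\ge1/K$. So there are $c$ and $\kappa$ as in Proposition 6, with $\kappa=\kappa(K,\delta)\le(1-\delta)/4$. Under (E), put $\kappa=(1-\delta)/4$.

Call a smooth $\phi$ *admissible* if $\phi'$ is a probability density on $\mathbb T$ and $\phi'\le1$ outside $[1,1+\delta+\kappa]+2\mathbb Z$. We first prove (12) and
$$|\mathbb E\phi(V_t)-\mathbb E\phi(W_t)|\le C\|I-J\|_t\quad\text{for all admissible }\phi. \tag{14}$$

*The case $\min a>0$.* Let $\rho$ be the density of $V\bmod2$. Let $u$ solve the backward equation of (P2) with input $J$, and put $q=\partial_vu$. Itô's formula gives
$$\mathbb E\phi(V_t)-\mathbb E\phi(W_t)=\int_0^t(I_s-J_s)\int_0^1\rho(s,v)\,q(s,v)\,dv\,ds. \tag{15}$$
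The function $q$ solves $-\partial_sq=(aq')'+(b(\cdot,J_s)q)'$. Hence $\check q(s,v)=q(t-s,1-v)$ solves (7) with coefficients
$$\check a(v)=a(1-v),\qquad\mathsf b(s,v)=b(1-v,J_{t-s})+\check a'(v).$$
In particular, $q(s,\cdot)$ is a probability density on $\mathbb T$.

Under (E), the two bounds in (P1) now give (12) and (14).

Under (D), apply Proposition 6 to $\rho$ with $j=0$ and $z=1+\delta+\kappa$. It gives $\rho\le C$ on $[c,1+\delta+\kappa]$, and hence (12).

The reflection $v\mapsto1-v$ preserves both phases, and $\check q(0,\cdot)\le1$ on $(0,2-\delta-\kappa)$. So Proposition 6 also applies to $\check q$, with $j=1$, $z=1+\kappa$, and $1-c$ in place of $c$. It gives $q\le C$ on $[0,c]$. Therefore
$$\int_0^1\rho q\le C\int_0^c\rho+C\int_c^1q\le2C,$$
and (14) follows from (15).

*The general case.* Under (D), apply the preceding case to $a+1/n$. The constants do not depend on $n$. By Lemma 4(a), for any $I,J$ there is a pair of solutions for $\sigma$, sharing $(V_0,B)$, that satisfies (12) and (14).

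*Uniqueness.* Take such a pair $V^\pm$ for the inputs $I\pm\eta$. With $\phi(v)=v/2$ we get $\mathbb E(V^+_t-V^-_t)\le C\eta$. On the same probability space, the minimal and maximal solutions for $I$ lie between $V^-$ and $V^+$, by Lemma 5. The joint law of these extremal solutions depends neither on the space nor on $\eta$. Letting $\eta\to0$, we see that they coincide. This proves pathwise uniqueness, so (12) and (14) hold for $V[I]$ and $V[J]$.

*Proof of (13).* If $I<J$, then $V\le W$. Use (14) first with $\phi(v)=v/2$. Then use it with $\phi'$ concentrating at $1$, and at $1+\delta$, from the right. Fatou's lemma gives (13), because by (12) neither process charges $\Gamma$. In general, squeeze $V$ and $W$ between the solutions with inputs $I\wedge J-\eta$ and $I\vee J+\eta$, and let $\eta\to0$. ∎

**Proof of Theorem 1(1).** For Borel $I:[0,T]\times\mathcal X\to[-K,K]$, put
$$(\mathcal TI)_t(x)=\mathbb E\big[\theta(x,\xi)\,1_A(V_t[I(\xi)])\big].$$
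We have
$$\int_0^ts^{-1/2}e^{\Lambda\sqrt s}\,ds\le\frac2\Lambda e^{\Lambda\sqrt t}. \tag{16}$$
Condition on $\xi$ and apply (13). For large $\Lambda$, the map $\mathcal T$ is then a contraction in the norm $\sup_{t,x}e^{-\Lambda\sqrt t}|I_t(x)|$. Its fixed point gives a strong solution of (2). By Proposition 7, every solution of (2) has the form $V[I(\xi)]$ with $\mathcal TI=I$, so the solution is unique. By Itô's formula, its marginals solve (3).

For uniqueness in (3) we use the superposition principle [Fi, Tr]. It states that a weakly continuous probability solution of a linear Fokker–Planck equation on Euclidean space, with bounded Borel coefficients, is the marginal flow of a solution of the associated martingale problem. No ellipticity is needed.

Given a weak solution of (3), freeze its input and embed $\mathbb T$ as a circle in $\mathbb R^2$. Apply the principle and lift the resulting process to $\mathbb R$. This gives a weak solution of (2) with the given marginals, which must therefore equal $\mu_t$. Existence for (1) was shown after Lemma 4. ∎

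**Remark.** By Lemma 3, the same argument shows that any weak solution of (3) in the convention of [FPZ] equals $\mu$. Conversely, $\mu_t$ does not charge $v=1$. So $\mu$ solves (3) in that convention if $\sigma(0)>0$, or if $\theta\ge0$ and $\lambda(0)\ge0$.

## 5. Propagation of chaos

**Proof of Theorem 1(2).** Put $\gamma=r/\sqrt N\ge N^{-1/2}$ and
$$g(t)=M\gamma\, e^{\Lambda\sqrt t},$$
where the constants $M$ and $\Lambda$ are chosen below. Since $\mathcal E^N\le2$, we may assume that $\gamma\le1/64$ and $g(T)\le1$. Until Step 3 ends, the constants $C,C_1,C_2,C_3$ do not depend on $M$ or $\Lambda$.

**Step 1: barriers.** For $H\subset\{1,\dots,N\}$, put
$$\zeta_H(t,x)=\frac1N\sum_{j\in H}\big(\theta(x,\xi^j)1_A(\bar V^j_t)-I_t(x)\big),\qquad Z_H=\int\|\zeta_H(\cdot,x)\|_T\,\nu(dx).$$
For fixed $(t,x)$, the summands are independent, centred and bounded by $2K$.

Partition the neurons into blocks $G$ with
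$$N\sqrt\gamma\le|G|\le4N\sqrt\gamma .$$
For $i\in G$, define
$$h^i_t=|\zeta_{G^c}(t,\xi^i)|+g(t),\qquad V^{i,\pm}=V[I(\xi^i)\pm h^i],$$
using the data $(V_0^i,B^i)$. By Lemma 5, $V^{i,-}\le\bar V^i\le V^{i,+}$.

Let $\mathcal F_{G^c}$ be generated by the data $(\xi^j,V_0^j,B^j)$, $j\notin G$. Given $\mathcal F_{G^c}$, the pairs $V^{i,\pm}$, $i\in G$, are independent. Given also $\xi^i$, the inputs of $V^{i,\pm}$ are deterministic, so Proposition 7 applies to them.

Let $t_k=kT/N^3$ and
$$Q_{i,k}=\Big[\min_{[t_k,t_{k+1}]}V^{i,-},\ \max_{[t_k,t_{k+1}]}V^{i,+}\Big].$$
Put $Y_{i,k}=1$ if $Q_{i,k}$ meets $\Gamma$, and $Y_{i,k}=1\wedge|Q_{i,k}|$ otherwise.

By Doob's inequality, a solution moves by more than $1/N$ during $[t_k,t_{k+1}]$ with probability at most $C/N$. By (12), at time $t_k$ it is within $1/N$ of $\Gamma$ with probability at most $C\gamma$. Together with (13) and (16), this gives
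$$\mathbb E[Y_{i,k}\mid\mathcal F_{G^c}]\le C_1\big(\gamma+Z_{G^c}+g(t_k)/\Lambda\big)\qquad(i\in G). \tag{17}$$
The same two bounds, applied to $\bar V$, give
$$|I_t(x)-I_{t_k}(x)|\le C\gamma\qquad(t_k\le t\le t_{k+1}). \tag{18}$$

**Step 2: a likely event.** We have $\mathbb EZ_H\le C\sqrt{|H|}/N\le C\gamma$. Changing the data of one neuron changes $Z_H$ by at most $C/N$. By McDiarmid's inequality [BLM], for a large constant $C_2$,
$$\mathbb P(Z_H>C_2\gamma)\le e^{-N^2\gamma^2/|H|}.$$
We apply this to $H=\{1,\dots,N\}$ and to every block. Outside these events, the triangle inequality gives $Z_{G^c}\le2C_2\gamma$ for every block $G$.

Choose $M\ge48K$ and $\Lambda$ so large that the right side of (17) is at most $g(t_k)/(16K)$ when $Z_{G^c}\le2C_2\gamma$. This last event is $\mathcal F_{G^c}$-measurable. On it, the Chernoff bound shows that
$$\sum_{i\in G}Y_{i,k}\le|G|\,\frac{g(t_k)}{8K} \tag{19}$$
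fails with conditional probability at most $e^{-|G|g(t_k)/(48K)}\le e^{-N\gamma^{3/2}}$.

Finally, for $i\in G$, condition on the data of neuron $i$. Its own term in $\zeta_G$ is at most $2K/N$. So, with $C_2$ chosen large enough at the outset, Hoeffding's inequality shows that
$$|\zeta_G(t_k,\xi^i)|\le C_2\gamma \tag{20}$$
fails with probability at most $2e^{-N^2\gamma^2/|G|}$.

Let $\Omega_0$ be the event that (19) and (20) hold for all $G$, $k$ and $i\in G$. Since $N^2\gamma^2/|G|\ge N\gamma^{3/2}/4$, a union bound gives
$$\mathbb P(\Omega_0^c)\le e^{-N\gamma^2}+CN^4e^{-N\gamma^{3/2}/4}\le Ce^{-N\gamma^2}.$$
The last step uses $N\gamma^{3/2}/4\ge N^{1/4}/8+N\gamma^2$, which holds for $N^{-1/2}\le\gamma\le1/64$.

**Step 3: the barriers hold on $\Omega_0$.** Suppose that, at some $t\in[t_k,t_{k+1}]$,
$$\alpha^j_t=1_A(\bar V^j_t)\quad\text{for every $j$ with }Q_{j,k}\cap\Gamma=\emptyset. \tag{21}$$
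For $i\in G$, write
$$I^i_t-I_t(\xi^i)=\frac1N\sum_j\theta(\xi^i,\xi^j)\big(\alpha^j_t-1_A(\bar V^j_t)\big)+\zeta_G(t,\xi^i)+\zeta_{G^c}(t,\xi^i).$$
By (19) and (21), the first term has modulus at most $g(t)/8$. Since $|1_A(\bar V^j_t)-1_A(\bar V^j_{t_k})|\le Y_{j,k}$, the bounds (18)–(20) show that the second has modulus at most $g(t)/8+C_3\gamma$. Requiring also $M\ge2C_3$, we obtain
$$|I^i_t-I_t(\xi^i)|<h^i_t\quad\text{for all }i. \tag{22}$$

Let $\tau\le T$ be the largest time such that (22) holds a.e. on $[0,\tau]$. By Lemma 5, $V^{i,-}\le V^i\le V^{i,+}$ on $[0,\tau]$.

Suppose that $\tau\in[t_k,t_{k+1})$ for some $k<N^3$. Then $V^j_\tau\in Q_{j,k}$ for all $j$. If $Q_{j,k}$ misses $\Gamma$, then by continuity $V^j$ and $\bar V^j$ stay in the same component of $\mathbb R\setminus\Gamma$ for some time after $\tau$. So (21), and hence (22), holds just after $\tau$. This is a contradiction, so $\tau=T$.

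On $\Omega_0$, both $V^i_t$ and $\bar V^i_t$ therefore lie in $Q_{i,k}$ for $t\in[t_k,t_{k+1}]$. Hence
$$\mathcal E^N_t\le\frac2N\sum_iY_{i,k}\le g(T)=Me^{\Lambda\sqrt T}\,\frac r{\sqrt N}.$$
This proves (4).

Let $\bar S^N$ be the empirical measure of the i.i.d. pairs $(\xi^i,\bar V^i)$. For the test functions in the statement, $|\langle S^N_t-\bar S^N_t,\phi\rangle|\le2\mathcal E^N_t$. Hoeffding's inequality bounds $\langle\bar S^N_t-\mu_t,\phi\rangle$. ∎

**Proof of Theorem 1(3).** Since $\mathcal W_1(S^N_t,\bar S^N_t)\le\mathcal E^N_t$, it suffices to treat $\bar S^N$. Fix $\eta>0$. Cover $\mathcal X\times\mathbb T$ by finitely many disjoint cells of diameter at most $\eta$, together with a remainder $\mathcal X'\times\mathbb T$ such that $\int_{\mathcal X'}(1+|x|)\,d\nu\le\eta$. Take a time grid of mesh at most $\eta^2$.

At each grid time, the empirical mass of each cell has variance at most $1/N$. On each grid interval, the empirical average of the oscillations of the $\bar V^i$ in $\mathbb T$ has mean at most $C\eta$ and variance at most $1/N$. Hence
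$$\mathbb E\sup_{t\le T}\mathcal W_1(\bar S^N_t,\mu_t)\le C\eta+C(\eta,\nu,T)\,N^{-1/2}.$$
Taking the infimum over $\eta$ gives $\omega$. ∎

**Proof of Theorem 1(4).** Fix $N$, and let $S^{N,n}$ be the empirical measure of a network for $\sigma_n$ as in Lemma 4(b). By (4),
$$\sup_t\mathcal W_1(\mathbb ES^{N,n}_t,\mu^n_t)\le CN^{-1/2}.$$
Every subsequence has a further subsequence along which these networks converge in law to a network for $\sigma$. Along it, $\sup_t\mathcal W_1(\mathbb ES^{N,n}_t,\mathbb ES^N_t)\to0$, because the positions have a fixed integrable law. The limit network also satisfies (4). Hence $\limsup_n\sup_t\mathcal W_1(\mu^n_t,\mu_t)\le2CN^{-1/2}$ for every $N$. ∎

## 6. Sharpness: proof of Theorem 2

Throughout, $\lambda(v)=-v$ and $\delta=1/2$.

**A common setting for parts 1 and 2.** Let $\theta\equiv2$ and $T=1/4$. Let $\sigma\not\equiv0$ be smooth and supported in $(0,\frac12)$ modulo 2. Put half of the initial mass uniformly on $(1,\frac54)$; these neurons stay in $A$ up to time $T$. Put the other half on $(\frac34,1)$; these neurons stay above $\frac34e^{-1/4}>\frac12$, so they meet no noise.

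Let $\frac12+\Delta_N$ be the fraction of neurons of the first kind. Let $m_N(t)$ be the fraction of all neurons that are of the second kind and have fired by time $t$. The input is $1+2\Delta_N+2m_N(t)$. Until it fires, a neuron of the second kind satisfies
$$e^t(1-V_t)=1-V_0-w_N(t),\qquad w_N'=2e^t(\Delta_N+m_N),\quad w_N(0)=0. \tag{23}$$

**Part 1.** Let the second half of the mass be uniform on $(\frac34,\frac78)$. Then (D) holds and the limit input is 1. If $|\Delta_N|\le1/8$, no neuron fires, and (23) gives
$$\mathcal E^N_T=(1-2\Delta_N)\,|\Delta_N|\,(1-e^{-T}).$$
Since $\sqrt N\Delta_N$ converges to a nondegenerate Gaussian, both orders in (4) are attained.

**Part 2.** Choose the second half of the mass so that $H(w)=\mathbb P(1-w\le V_0<1)$ equals $w\log^2w$ for small $w$, with bounded density elsewhere. Then $\rho_0\in L^p$ for all $p<\infty$, and $\int_{0+}dw/H(w)<\infty$.

The problem $w'=2e^tH(w)$, $w(0)=0$, therefore has solutions that leave 0 at any prescribed time. Through (23), each of them gives a solution of (2), and hence of (3).

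For the network, if $\Delta_N\le0$ then no neuron fires. This event has probability tending to $1/2$.

The event $\Delta_N\ge N^{-2/3}$ also has probability tending to $1/2$. On it, $w_N$ increases and exceeds $N^{-3/4}$ by time $N^{-1/12}$. Moreover $m_N=H_N(w_N)$, where $H_N$ is the empirical version of $H$.

Apply Chebyshev's inequality at the points $2^kN^{-3/4}\le1$. With probability $1-O(N^{-1/4})$, we get $H_N(w)\ge H(w/2)/2$ for all $w\in[N^{-3/4},1]$. Fix a small $w_0>0$ with $\int_0^{w_0}dw/H(w/2)<T/4$. For large $N$, $w_N$ then reaches $w_0$ before time $T/2$, so $m_N(T/2)\ge H(w_0/2)/2$.

Let $\phi\geq0$ be continuous on $\mathbb T$, equal to 0 on $[0,1]$ and to 1 on $[\frac98,\frac32]$. Each of the events
$$\langle S^N_T,\phi\rangle\le\tfrac12\qquad\text{and}\qquad\langle S^N_T,\phi\rangle\ge\tfrac12+\tfrac12H(w_0/2)$$
has probability tending to $1/2$. So there is no deterministic limit.

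**Part 3.** Let $\sigma\equiv0$ and $T=1$. Take three positions, called types 1, 2 and 3, each with probability $1/3$. Their initial voltages are uniform on $(1,1.1)$, $(0,0.5)$ and $(1.99,2)$ respectively. Let $\theta(2,1)=30$ and $\theta(3,2)=\Theta$, and let all other weights be zero. Write $n_k$ for the number of neurons of type $k$.

On $[0,0.4]$, the neurons of type 2 receive the constant input $J=30n_1/N$. When $J$ is close to 10, they fire once, at the times
$$\tau_j=\log\frac{J-V^j_0}{J-1}\in[0.05,0.11].$$
The neurons of type 3 all reach $0\in\mathbb T$ before time $0.01$ and wait there. From then until they reach the threshold, they share the voltage
$$U_N(t)=\frac\Theta N\sum_{j\text{ of type }2}\psi(t-\tau_j),\qquad\psi(t)=\int_{-\infty}^te^{s-t}1_{[0,1/2]}(s)\,ds .$$
Let $\bar\psi(t)=\mathbb E\psi(t-\tau)$, where $\tau$ is the firing time for $J=10$. Choose $\Theta=3/\max_{[0,1]}\bar\psi$.

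Condition on the types, and assume that $|n_1-N/3|\le\sqrt N$ and $n_2\ge N/4$. The function $\psi$ is Lipschitz and $J=10+O(N^{-1/2})$. Also, the empirical law of $n$ i.i.d. samples on a bounded interval has expected $\mathcal W_1$ error $O(n^{-1/2})$. Hence
$$\mathbb E\Big[\,\big|\max_{[0,1]}U_N-3n_2/N\big|\ \Big|\ \text{types}\Big]\le C_0N^{-1/2}.$$
By the multinomial central limit theorem, each of the events $\pm(n_2-N/3)\ge C_0\sqrt N$ occurs together with the conditions above with probability bounded below. By Markov's inequality, both $\max U_N>1$ and $\max U_N<1$ then have probability bounded below as $N\to\infty$.

In the first case, all neurons of type 3 fire during $[0.05,0.61]$, so at time 1 they lie in $[1.39,1.95]$ modulo 2. In the second case, they all lie in $[0,1]$ modulo 2. These are disjoint closed arcs of $\mathbb T$, so $S^N_1$ has no deterministic limit. ∎
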